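# The Fock-Space Localization Threshold of the Two-Body Random Interaction Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-body random interaction model describes $n$ fermions in $m$ orbitals with random energies and a random pair interaction of strength $\lambda$. Åberg's criterion predicts that Slater determinants start to mix when $\lambda$ reaches the spacing $1/K$ of directly coupled states, and not at the much smaller many-body level spacing. We prove this prediction, up to factors $m^{o(1)}$, for all fillings up to one half and on all polynomial time scales. Below the threshold, typical Slater determinants outlive every power of $m$. Above it, they decay within time $1/\lambda$. For any fixed particle number we also show that eigenvectors localize at the same threshold, and that the level statistics below it are Poisson.

## 1 Introduction and main results

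### 1.1 Two-body random interaction model

Random two-body Hamiltonians were introduced in nuclear physics [FW, BF] and are standard models of complex atoms and quantum dots. The configurations of $n$ fermions in $m$ orbitals, $2\le n\le m/2$, form a slice of the Hamming cube,
$$X=\Big\{x\in\{0,1\}^m:\ \sum_i x_i=n\Big\},\qquad D=|X|.$$
The canonical basis vectors $\delta_x$ of $\ell^2(X)$ are the Slater determinants. For a pair of orbitals $p=\{i<j\}$, let $C_p=c_jc_i$ be the pair annihilation operator. We study
$$H=\sum_{i=1}^m\varepsilon_i\,c_i^*c_i+\lambda\sum_{p,q}J_{pq}\,C_p^*C_q,\qquad \lambda>0. \tag{1.1}$$
The $\varepsilon_i$ are uniform on $[0,1]$. The $J_{pq}=J_{qp}$ are either all uniform on $[-1,1]$ or all standard normal. Up to this symmetry, all variables are independent. With uniform couplings this is the model of Jacquod and Shepelyansky [JS], in units of the bandwidth. At half filling it is a number-conserving version of the mass-deformed Sachdev–Ye–Kitaev (SYK) model [MMTA].

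The number of interaction terms that act on a given determinant is
$$K=\binom n2\binom{m-n+2}{2}\asymp n^2m^2 .$$
Åberg [Å] and Jacquod and Shepelyansky [JS] predicted that mixing sets in at
$$\lambda K\approx1 . \tag{1.2}$$
Altshuler, Gefen, Kamenev and Levitov [AGKL] interpreted such transitions as Anderson localization in Fock space.

### 1.2 Lifetime of Slater determinants

The heuristics behind (1.2) is first-order perturbation theory. A determinant has about $K$ neighbors in an energy band of width of order one, so about $\lambda K$ of them are resonant.

Higher orders are the difficulty. At order $k$ there are about $K^k$ energy denominators. The smallest ones soon fall far below the second-order level shifts $\lambda^2K$, so they cannot be read off from the unperturbed energies. Moreover, the $D$ unperturbed energies depend on only $m$ random variables.

Throughout, $n$ and $\lambda$ may depend on $m$, the exponent $a\in(0,1]$ is fixed, and all statements are for sufficiently large $m$. With $(E_j,\psi_j)$ an orthonormal eigensystem of $H$, the mean survival probability is
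$$P(T)=\frac1D\sum_x\int_0^\infty|\langle\delta_x,e^{-itH}\delta_x\rangle|^2\,e^{-t/T}\frac{dt}T=\frac1D\sum_{x,j,k}\frac{|\psi_j(x)|^2|\psi_k(x)|^2}{1+T^2(E_j-E_k)^2}.$$
It is nonincreasing in $T$ and dominates the mean inverse participation ratio $D^{-1}\sum_{j}\|\psi_j\|_4^4$.

**Theorem 1.1 (Decay).** *There is $c=c(a)>0$ such that $\lambda K\ge m^a$ implies $\mathbb E\,P(T)\le m^{-c}$ for all $T\ge1/\lambda$.*

**Theorem 1.2 (Survival).** *Let $\lambda K\le m^{-a}$. For every $A$ there is $c=c(a,A)>0$ such that, with probability at least $1-m^{-c}$, all but $m^{-c}D$ configurations $x$ satisfy*
$$\inf_{|t|\le m^A}|\langle\delta_x,e^{-itH}\delta_x\rangle|^2\ge1-m^{-c}.$$

Since $K\le m^4$, for every $A\ge4$ the quantity $\mathbb E\,P(m^A)$ drops from one to zero at $\lambda=K^{-1}m^{o(1)}$. At half filling the threshold is $m^{-4+o(1)}$.

### 1.3 Eigenvectors and level statistics

For fixed $n$, polynomial times resolve individual levels. Let $f_n$ be the density of a sum of $n$ independent uniform variables on $[0,1]$.

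**Theorem 1.3.** *Fix $n\ge2$.*

1. *If $\lambda K\le m^{-a}$, there is $c>0$ such that, with probability at least $1-m^{-c}$, all but $m^{-c}D$ eigenvalues are simple and have eigenvectors with $\|\psi_j\|_\infty^2\ge1-m^{-c}$.*
2. *In the same regime, the local statistics at a typical energy $E$ are Poisson with intensity $f_n(E)$. That is, for every compactly supported Lipschitz function $\chi\geq0$,*
$$\int_0^n\Big|\,\mathbb E\,e^{-\sum_j\chi(D(E_j-E))}-e^{-f_n(E)\int(1-e^{-\chi})}\Big|\,dE\to0 .$$
3. *If $\lambda K\to\infty$, then $\mathbb E\,D^{-1}\sum_j\|\psi_j\|_4^4\to0$.*

The threshold is thus $m^{-2+o(1)}$ for every fixed $n$, although the level spacing is of order $m^{-n}$.

### 1.4 Comments

The evidence for (1.2) has been numerical and heuristic [Å, JS, GMPB, MMTA]. To our knowledge, the threshold of (1.1) had not been located rigorously before.

The closest mathematical results are those of von Soosten and Warzel [SW1, SW2] on the Rosenzweig–Porter model, whose matrix entries are independent. Benigni and Cipolloni [BC] prove delocalization for the undeformed SYK model. For disordered chains, localization is known under an assumption on level attraction [I, DHH], and quasi-localization without it [DHMP]. Those proofs use one-dimensional locality, which (1.1) lacks. Localization is also known for the quantum sun model [DH] and for a chain whose Fock space is a tree [JWAP].

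We use several known techniques.

- Alternating perturbative rotations with the formation of resonant blocks follows Imbrie [I].
- Spectral averaging goes back to Wegner [W]. Manai and Warzel [MW] use it on the Hamming cube, where they also isolate exceptional sites of an independent potential in clusters of bounded size.
- Black, Drogin and Hernández [BDH] showed how to control a propagator by applying the noncommutative Khintchine inequality to its first Dyson term. Lemma 2.2 is a variant of their idea.
- Deriving Poisson statistics from factorization of joint densities is as in [DH].

The main new ingredient is in Section 3. We reveal the $\varepsilon_i$ digit by digit, and each digit shrinks the $\ell^1$-norm of the remaining hopping almost as fast as the energy scale. The geometry of faces of the cube substitutes for independence.

We do not determine logarithmic factors in the threshold. We do not prove Wigner–Dyson statistics or thermalization above it. For growing $n$, Theorem 1.2 makes no claim about infinite times.

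Below, $\operatorname{tr}$ is the normalized trace. An event is *overwhelming* if its complement has probability $O(m^{-A})$ for every $A$. Constants $C,c$ may depend on fixed parameters, but not on $m$.

## 2 Delocalization regime

Both arguments in this section compare $H$ with the operator $\tilde H$ in which one coupling $J_{pq}=J_{qp}$, $p\neq q$, is replaced by $J_{pq}-\operatorname{sgn}J_{pq}$. For both distributions, the density of the new coupling is at most four times the old one. Hence
$$\mathbb E\,\Phi(\tilde H)\le4\,\mathbb E\,\Phi(H)\qquad\text{for all }\Phi\ge0, \tag{2.1}$$
also conditionally on all other variables.

### 2.1 Few particles

**Proposition 2.1.** *For all $n$ and $\lambda$,*
$$\mathbb E\,P\Big(\frac1{2\lambda}\Big)\le C\Big(\frac{n^5}{\lambda K}+\frac{n^4}{\sqrt K}\Big)^{1/3}.$$

*Proof.* Let $G=(H-E-i\lambda)^{-1}$ and $g_{pq}=C_pGC_q^*$. The $g_{pq}$ act on the $(n-2)$-particle space and have norm at most $1/\lambda$. For $p\ne q$, the resolvent identity for $\tilde H$ gives
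$$\tilde g_{pq}-g_{pq}=\pm\lambda(g_{pp}\tilde g_{qq}+g_{pq}\tilde g_{pq}),\qquad \tilde g_{qq}-g_{qq}=\pm\lambda(g_{qp}\tilde g_{qq}+g_{qq}\tilde g_{pq}).$$
Consequently
$$\lambda\|g_{pp}g_{qq}\|_{\rm HS}\le2\|\tilde g_{pq}\|_{\rm HS}+2\|g_{pq}\|_{\rm HS}+\|g_{qp}\|_{\rm HS}.$$
For $p=q$ the left side is at most $\|g_{pp}\|_{\rm HS}$. Put $n_2=\binom n2$. Since $\sum_pC_p^*C_p=n_2$, we have $\sum_{p,q}\|g_{pq}\|^2_{\rm HS}=n_2^2\operatorname{Tr}G^*G$. Thus (2.1) yields
$$\mathbb E\int\sum_{p,q}\|g_{pp}g_{qq}\|_{\rm HS}^2\,dE\le Cn_2^2D\lambda^{-3}. \tag{2.2}$$

For a lower bound, fix an $(n-2)$-particle configuration $z$ and set
$$u_p=\operatorname{Im}\langle\delta_z,g_{pp}\delta_z\rangle\ge0,\qquad S_z=\sum_pu_p^2,\qquad Z=\sum_pu_pg_{pp}.$$
As $\operatorname{Im}Z\ge0$, the operators $e^{itZ}$, $t\geq0$, are contractions. Taylor's formula gives $t\|Z\delta_z\|\le2+t^2\|Z^2\delta_z\|/2$. Optimizing in $t$ gives the Kallman–Rota inequality $\|Z\delta_z\|^2\le4\|Z^2\delta_z\|$. Therefore
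$$S_z^2\le\|Z\delta_z\|^2\le4S_z\Big(\sum_{p,q}\|g_{pp}g_{qq}\delta_z\|^2\Big)^{1/2}.$$
It follows that $\sum_zS_z^2\le16\sum_{p,q}\|g_{pp}g_{qq}\|^2_{\rm HS}$.

Let $F(E)=D^{-1}\sum_x(\operatorname{Im}G(x,x))^2$. Then $\sum_zS_z=n_2DF$, and there are $Dn_2^2/K$ configurations $z$. Cauchy–Schwarz and (2.2) give
$$\mathbb E\int F^2\,dE\le \frac{Cn^4}{K\lambda^{3}} .$$

By Plancherel's theorem, $P(1/2\lambda)=(2\lambda/\pi)\int F\,dE$. On $|E|\le L$ we apply Cauchy–Schwarz. On $|E|>L$ we use $\lambda F\le\operatorname{tr}\operatorname{Im}G$ and $\mathbb E\operatorname{tr}H^2\le C(n^2+\lambda^2K)$. The result is
$$\mathbb E\,P(1/2\lambda)\le C\Big(\frac{Ln^4}{\lambda K}\Big)^{1/2}+C\,\frac{n+\lambda\sqrt K}L .$$
Optimizing in $L$ completes the proof. ∎

### 2.2 Time-ordered products

For a $d\times d$ matrix $Z$, let
$$\|Z\|_{(\rho)}=\min\{\|Z-Z'\|:\operatorname{rank}Z'\le\rho d\}.$$
This quantity is subadditive and submultiplicative, provided the parameters $\rho$ are added.

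**Lemma 2.2.** *Let $\mathcal V(u)$, $0\le u\le\ell$, be a continuous family of random matrices, not necessarily Hermitian. Let $\mathcal U$ solve $i\mathcal U'=\mathcal V\mathcal U$ with $\mathcal U(0)=1$. Suppose that $\ell\sup_u\|\mathcal V(u)\|\le m^{C}$ with overwhelming probability. Suppose also that, for some $\kappa>0$, every $r\geq2$ and every interval $I\subset[0,\ell]$,*
$$\Big(\mathbb E\operatorname{tr}\Big|\int_I\mathcal V\Big|^r\Big)^{1/r}\le C_r\,m^{-\kappa}\sqrt{|I|/\ell}.$$
*Then, for every $A$, $\|\mathcal U(\ell)-1\|_{(m^{-A})}\le1$ with overwhelming probability.*

*Proof.* Rescale to $\ell=1$. Put $\delta=m^{-\kappa/2}$, and choose $j_*=O(\log m)$ with $2^{-j_*}\le\delta^2m^{-2C}$. Let $\rho=m^{-A'}$ with $A'$ large, and write $\mathcal A_I=\int_I\mathcal V$. By Markov's inequality with large $r$, with overwhelming probability $\|\mathcal A_I\|_{(\rho)}\le\delta\sqrt{|I|}$ for all dyadic $I$ of length at least $2^{-j_*}$.

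Write the propagator across $I$ as $1-i\mathcal A_I+\mathcal R_I$. If $I_1,I_2$ are the two halves of $I$, then
$$\mathcal R_I=\mathcal R_{I_1}+\mathcal R_{I_2}+(\mathcal R_{I_2}-i\mathcal A_{I_2})(\mathcal R_{I_1}-i\mathcal A_{I_1}).$$
We claim that
$$\|\mathcal R_I\|_{(6^{j_*-j}\rho)}\le2(j_*-j+1)\,\delta^22^{-j}\qquad\text{for }|I|=2^{-j}.$$
For $j=j_*$ this follows from the Dyson series. The right side is at most $\delta2^{-j/2}$. Hence the product term contributes at most $4\delta^22^{-j}$ in the step from $j$ to $j-1$, which proves the claim. Finally take $j=0$ and note that $6^{j_*}$ is polynomial in $m$. ∎

### 2.3 Many particles

In this subsection $\lambda K\ge m^a$, $n\ge m^{a/10}$ and $\kappa=a/200$. Fix a time $t$ such that, with $w=\min(1,1/t)$,
$$N:=\lambda^2t^2Kw\in[m^{\kappa/2},m^\kappa]. \tag{2.3}$$
Put $\gamma=N/t$. Distinguishing $t\geq1$ and $t<1$, one finds
$$(Kw)^{-1}\le m^{\kappa-2a},\qquad\lambda t\le m^{\kappa-a}. \tag{2.4}$$

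Let $H_0$ be the diagonal part of $H$. A *hop* is a set $\alpha=\{p,q\}$ with $p\ne q$. It is *double* if $p\cap q=\emptyset$ and *single* otherwise. The operator $V_\alpha=C_p^*C_q+C_q^*C_p$ maps $\delta_x$ either to $0$ or to some $\pm\delta_{x^\alpha}$. In the second case we say that $\alpha$ acts on $x$, and put $\Delta_\alpha(x)=H_0(x^\alpha)-H_0(x)$. Let $U(s,s')$ be the propagator of
$$V(u)=\lambda\sum_\alpha J_\alpha V_\alpha(u),\qquad V_\alpha(u)=e^{iuH_0}V_\alpha e^{-iuH_0}.$$
Thus $U(t,0)=e^{itH_0}e^{-itH}$.

We condition on the $J_{pp}$ and may assume $|J_{pp}|\le\log m$. Then $\Delta_\alpha(x)$ equals $\varepsilon\cdot(x^\alpha-x)$ plus a constant of size at most $h=4n\lambda\log m$.

Let $\Omega$ be the event that, for every $u>0$, at most $m^{2+\kappa}u$ pairs $i\ne k$ have $|\varepsilon_i-\varepsilon_k|\le u$. Markov's inequality at the dyadic values $u\in[m^{-3},1]$ gives $\mathbb P(\Omega^c)\le Cm^{-\kappa}\log m$.

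**Lemma 2.3.** *Let $\alpha$ be a double hop and $s\in[0,t]$. For every $A$, with overwhelming probability,*
$$1_\Omega\,\big\|[V_\alpha(s),U(s,0)]\big\|_{(m^{-A})}\le2m^{-2\kappa}.$$

*Proof.* Write $O=V_\alpha(s)$ and $|||Z|||_r=(\mathbb E\,1_\Omega\operatorname{tr}|Z|^r)^{1/r}$. We first show that, for intervals $I\subset[0,t]$,
$$\Big|\Big|\Big|\int_IV\Big|\Big|\Big|_r\le C_r\sqrt{\gamma|I|},\qquad\Big|\Big|\Big|\Big[O,\int_IV\Big]\Big|\Big|\Big|_r\le C_r\,m^{-6\kappa}\sqrt{\gamma|I|}. \tag{2.5}$$

The noncommutative Khintchine inequality [LP] states that
$$\mathbb E\operatorname{tr}\Big|\sum J_{\alpha'}Z_{\alpha'}\Big|^r\le C_r\operatorname{tr}\Big(\sum Z_{\alpha'}^2\Big)^{r/2}$$
for deterministic Hermitian $Z_{\alpha'}$ and $r\ge2$. We apply it conditionally on $\varepsilon$ to $Z_{\alpha'}=\lambda\int_IV_{\alpha'}(u)\,du$, with $\alpha'$ in some family of hops. Then $\sum Z_{\alpha'}^2$ is diagonal, with entries at most
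$$v(x)=\lambda^2\sum_{\alpha'}\varphi(\Delta_{\alpha'}(x))^2,\qquad\varphi(\Delta)=\min(|I|,2/|\Delta|).$$
The sum runs over the hops of the family that act on $x$.

*Double hops.* Suppose the sum consists of at most $K'$ double hops. Expand $v(x)^r$ for integer $r$ and treat the factors from last to first. If a hop involves an orbital absent from the earlier hops, averaging over its energy bounds $\varphi^2$ by $8\min(|I|,|I|^2)\le8|I|tw$. There are at most $C_r$ other hops, and for them $\varphi^2\le|I|t$. Hence
$$\|v(x)\|_{L^r}\le C_r\,\gamma|I|\Big(\frac1{Kw}+\frac{K'}K\Big). \tag{2.6}$$

*Single hops.* For $t<1$, counting terms gives $v(x)\le\lambda^2n^2m|I|t\le C\gamma|I|/m$.

For $t\ge1$, note that at most $n$ single hops move a particle from $i$ to $k$. Put $u_0=2h+1/|I|$. On $\Omega$, the pairs with $|\varepsilon_i-\varepsilon_k|\le u_0$ contribute at most $nm^{2+\kappa}u_0|I|^2$ to $\sum\varphi^2$. By a dyadic decomposition, the others contribute at most $Cnm^{2+\kappa}/u_0$. In both cases, on $\Omega$,
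$$v(x)\le C\gamma|I|\,m^\kappa\big(n^{-1}+\lambda t\log m\big)\le\gamma|I|\,m^{-12\kappa}. \tag{2.7}$$

The first bound in (2.5) follows from (2.6) with $K'=K$ and (2.7).

For the second bound, the single hops are covered by (2.7). The double hops that share an orbital with $\alpha$ are covered by (2.6) with $K'\le CK/n$.

For any other double hop $\alpha'$, the operators $V_\alpha$ and $V_{\alpha'}$ commute. The vector $[O,Z_{\alpha'}]\delta_x$ vanishes unless both hops act on $x$. In that case it is a multiple of the determinant obtained by performing both, and its norm is
$$\lambda\Big|\int_Ie^{iu\Delta_{\alpha'}(x)}\big(e^{is\zeta}-e^{iu\zeta}\big)\,du\Big|,\qquad\zeta=\Delta_{\alpha'}(x^\alpha)-\Delta_{\alpha'}(x).$$
Here $|\zeta|\le16\lambda\log m$. Integration by parts bounds this norm by $2|\zeta|t\,\lambda\varphi(\Delta_{\alpha'}(x))$. Khintchine's inequality for the matrices $i[O,Z_{\alpha'}]$, together with (2.4) and (2.6), completes the proof of (2.5).

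Now put $\tau=m^{-6\kappa}$. The generator
$$\mathcal V=\begin{pmatrix}V&\tau^{-1}[O,V]\\0&V\end{pmatrix}\qquad\text{has propagator}\qquad\begin{pmatrix}U&\tau^{-1}[O,U]\\0&U\end{pmatrix}.$$
Divide $[0,s]$ into $\lceil m^{4\kappa}\rceil$ pieces of equal length $\ell$. Then $\gamma\ell\le m^{-3\kappa}$, and $\ell\|\mathcal V\|\le Cm^{6\kappa}K\max|J_{pq}|$. So Lemma 2.2 applies to $1_\Omega\mathcal V$ on each piece. It bounds the commutator of $O$ with the propagator of that piece by $\tau$, up to relative rank $m^{-A'}$ for any $A'$. Leibniz's rule and unitarity finish the proof. ∎

### 2.4 Proof of Theorem 1.1

If $n\le m^{a/10}$, the claim follows from Proposition 2.1 and the monotonicity of $P$. Otherwise we are in the setting of Section 2.3.

Call a double hop $\alpha$ *resonant at* $y$ if it acts on $y$ and $|\Delta_\alpha(y)|\le1/t$. Let $\mathcal N(y)$ count these hops. By (2.3), $h\min(1,t)\to0$. So each of the $\asymp K$ double hops acting on $y$ is resonant with probability $\asymp w$.

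These events are independent for two hops on disjoint orbitals. There are at most $CK^2/n$ other pairs of distinct hops, and each is jointly resonant with probability at most $Cw^2$. Chebyshev's inequality gives
$$\mathbb P\big(\mathcal N(y)<cKw\big)\le C/n+C/(Kw). \tag{2.8}$$

Let $\alpha$ be resonant at $y$ and put $x=y^\alpha$. Write $U=U(t,0)$, and let $\tilde U$ be the same propagator with $J_\alpha$ shifted. Duhamel's formula gives
$$\tilde U-U=\pm i\lambda\int_0^t\Big(U\,V_\alpha(s)+U(t,s)\,[V_\alpha(s),U(s,0)]\Big)ds+O(\lambda^2t^2).$$
The $(y,x)$ entry of the first term has modulus at least $\lambda t|U(y,y)|/2$.

By Lemma 2.3, on $\Omega$ the commutator is the sum of a matrix of norm at most $2m^{-2\kappa}$ and a matrix of norm at most $3$ and negligible rank. Therefore
$$\lambda^2t^2|U(y,y)|^2\le C\big(|U(y,x)|^2+|\tilde U(y,x)|^2\big)+C\lambda^2t^2\big(m^{-4\kappa}+R_\alpha(x)\big),$$
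where $R_\alpha\geq 0$ and $\mathbb E\,1_\Omega D^{-1}\sum_xR_\alpha(x)\le m^{-10}$.

Sum over $y$ and the resonant $\alpha$. For fixed $y$, distinct double hops give distinct $x$. Unitarity and (2.1) then yield
$$\lambda^2t^2\;\mathbb E\,1_\Omega\frac1D\sum_y\mathcal N(y)\,|U(y,y)|^2\le C+CNm^{-4\kappa}\le C'.$$
Together with (2.8) and the bound on $\mathbb P(\Omega^c)$, this shows
$$\mathbb E\,\frac1D\sum_y|\langle\delta_y,e^{-itH}\delta_y\rangle|^2\le Cm^{-\kappa/2}.$$

The times satisfying (2.3) form an interval $[t_1,t_2]$ with $t_2/t_1\ge m^{\kappa/4}$ and $t_2\le1/\lambda$. Hence $\mathbb E\,P(\sqrt{t_1t_2})\le Cm^{-\kappa/8}$. Monotonicity of $P$ completes the proof. ∎

## 3 Localization regime

Theorem 1.2 follows from a statement about general hopping matrices. In this section $X\subset\{0,1\}^m$ is any nonempty set and $D=|X|$. The *range* of a matrix on $\ell^2(X)$ is the largest Hamming distance across which it has a nonzero entry.

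**Theorem 3.1.** *Fix $a$, $R_0$ and $A\geq1$. Let $V$ be a deterministic Hermitian matrix of range at most $R_0$ with*
$$\max_x\sum_{y\ne x}|V(x,y)|\le m^{-a},$$
*and let $H=\operatorname{diag}(\varepsilon\cdot x)+V$. There are a random unitary $U$, a random set $\mathcal G\subset X$ and random real numbers $e(x)$, $x\in X$, such that*
$$\|U-1\|\le m^{-a/2},\qquad\mathbb E|X\setminus\mathcal G|\le m^{-c}D,\qquad\|(H-e(x))U\delta_x\|\le m^{-A}\quad(x\in\mathcal G).$$
*The constant $c>0$ and the required size of $m$ depend only on $a,R_0,A$.*

We write $\|M\|_*$ for the largest absolute row or column sum of $M$. This norm is submultiplicative and dominates the operator norm.

Put $b=\lceil m^{a/4}\rceil$. A *digit* is a random vector $\xi$ that is uniform on $\{0,1/b,\dots,1-1/b\}^m$. To it we associate $W=\operatorname{diag}(\xi\cdot x)$.

### 3.1 Faces and spectral averaging

A *face* of $\{0,1\}^m$ is obtained by fixing some coordinates. Its dimension is the number of free coordinates. The smallest face containing a set $S$ is denoted by $\langle S\rangle$.

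**Lemma 3.2.** *Let $F$ be a face, and let $B,B'\subset X$ be nonempty with $B\subset F$ and $B'\cap F=\emptyset$. For deterministic Hermitian matrices $M_B,M_{B'}$ on these sets, put*
$$g=\operatorname{dist}\big(\operatorname{spec}(M_B+W|_B),\ \operatorname{spec}(M_{B'}+W|_{B'})\big).$$
*Then $g$ depends only on the $\xi_i$ with $i$ free in $\langle B\cup B'\rangle$. Moreover, for $u\ge1/b$,*
$$\mathbb P\big(g\le u\ \big|\ \xi_i,\ i\text{ free in }F\big)\le3\dim\langle F\cup B'\rangle\,|B|\,|B'|\,u .$$

*Proof.* Pick $z\in B$. Replacing $\xi\cdot x$ by $\xi\cdot(x-z)$ does not change $g$. This proves the first claim.

Let $I$ be the set of coordinates that are free in $\langle F\cup B'\rangle$ but not in $F$, and condition on all other coordinates. Adding $(1-2z_i)/b$ to every $\xi_i$, $i\in I$, leaves $\xi\cdot(x-z)$ unchanged on $B$. It raises it by at least $1/b$ at every point of $B'$, because each such point differs from $z$ somewhere in $I$. Hence every eigenvalue on $B'$ rises by at least $1/b$.

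On each lattice line in this direction, $g\le u$ therefore holds at no more than $|B||B'|(2ub+1)$ points. The $b^{|I|}$ values of $(\xi_i)_{i\in I}$ are covered by at most $|I|b^{|I|-1}$ such lines. ∎

Let $\mathcal B$ be a partition of $X$ into *blocks*. A face is *closed* if it contains every block that it meets. Intersections of closed faces are closed, so every face $F$ has a closure $\operatorname{cl}_{\mathcal B}F$.

**Definition 3.3.** A random partition $\mathcal B$ is *sparse* if for all $d$ and $A$ there is $d'$ such that, for all large $m$,
$$\mathbb P(\dim\operatorname{cl}_{\mathcal B}F>d')\le m^{-A}\qquad\text{for every face }F\text{ with }\dim F\le d .$$

The partition into singletons is sparse.

### 3.2 One rotation

**Proposition 3.4.** *Fix $R$, $A$ and $\beta>0$. Put $\nu=m^{-\beta}$ and let $0<\Lambda\le\nu^3/b$. Let $\xi$ be a digit independent of a $\sigma$-algebra $\mathcal F$, and let the following be $\mathcal F$-measurable:*

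- *a sparse partition $\mathcal B$;*
- *a Hermitian matrix $M$ that is block diagonal with respect to $\mathcal B$;*
- *a symmetric matrix $Q$ with nonnegative entries, range at most $R$ and $\|Q\|_*\le\Lambda$.*

*Let $Y$ be Hermitian with $|Y(x,y)|\le Q(x,y)$. It may depend on $\mathcal F$ and $\xi$. Then there are a coarser sparse partition $\mathcal B'$ and an anti-Hermitian matrix $S$, determined by $\mathcal F$ and $\xi$, such that*
$$e^{-S}(M+W+Y)e^S=M+W+Y_{\rm in}+Y'+Z.$$
*Here $Y_{\rm in}$ is the part of $Y$ within blocks of $\mathcal B'$, the matrix $Y'$ is Hermitian, $S$ and $Y'$ have bounded range, and*
$$\|S\|_*\le\Lambda\nu^{-3},\qquad\|Y'\|_*\le\Lambda\nu^{-3}/b,\qquad\mathbb E\operatorname{tr}Z^*Z\le m^{-A}.$$
*Moreover, $\mathbb P(\{x\}\in\mathcal B\setminus\mathcal B')\le C\nu$ for every $x$.*

*Proof.* Call a block $B$ *small* if $\dim\langle B\rangle\le d_*$. By sparsity, we may fix $d_*$ so that each $x$ lies in a small block with probability at least $1-m^{-A-1}$.

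For distinct small blocks $B,B'$, let $g$ be the distance between the spectra of $M+W$ on them, and put
$$\hat g=\max(g,1/b),\qquad w(B,B')=\sum_{x\in B,\,y\in B'}Q(x,y).$$
Then $\sum_{B'}w(B,B')\le C\Lambda$. Call the pair *resonant* if $w/\hat g>\Lambda/\nu$. We obtain $\mathcal B'$ by merging blocks that are joined by chains of resonant pairs.

Suppose that $B\subset F$, $B'\cap F=\emptyset$ and $w(B,B')>0$, where $F$ is a face of bounded dimension. Then $\dim\langle F\cup B'\rangle\le\dim F+R+d_*$. Resonance means $\hat g<\nu w/\Lambda$, which is impossible unless $\nu w/\Lambda>1/b$. So, conditionally on $\mathcal F$ and on the $\xi_i$ with $i$ free in $F$, Lemma 3.2 gives
$$\mathbb P(B,B'\text{ resonant})\le C\nu\,w/\Lambda,\qquad\mathbb E\,\hat g^{-1}\le C\log m . \tag{3.1}$$
Taking $F=B=\{x\}$ and summing over $B'$ proves the last claim of the proposition.

*Step 1: $\mathcal B'$ is sparse.* Fix $d$ and $A'$, a face $F$ with $\dim F\le d$, and an integer $r>(A'+1)/\beta$. Only polynomially many faces of bounded dimension contain $F$. By sparsity of $\mathcal B$, there are therefore constants $d=d_0\le d_1\le\dots\le d_{r+1}$ with the following property. On an event in $\mathcal F$ of probability $1-O(m^{-A'-1})$, for every $j\leq r$,
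$$F'\supset F,\quad\dim F'\le d_j+R+d_*\qquad\Longrightarrow\qquad\dim\operatorname{cl}_{\mathcal B}F'\le d_{j+1}.$$

On this event, put $F_1=\operatorname{cl}_{\mathcal B}F$. Each block of $\mathcal B$ is either contained in the $\mathcal B$-closed face $F_j$ or disjoint from it. If $F_j$ is not $\mathcal B'$-closed, there is thus a resonant pair with $B_j\subset F_j$ and $B_j'\cap F_j=\emptyset$. We then continue with
$$F_{j+1}=\operatorname{cl}_{\mathcal B}\langle F_j\cup B_j'\rangle .$$
By induction, $\dim F_j\le d_j$. So $\dim\operatorname{cl}_{\mathcal B'}F>d_{r}$ requires a sequence of $r$ such resonant pairs.

We take a union bound over these sequences, conditionally on $\mathcal F$. The face $F_j$ is determined by the first $j-1$ pairs, and their resonance depends only on coordinates free in $F_j$. By (3.1), summing over the $j$th pair gives a factor of at most $C\nu$. The total is at most $(C\nu)^r\le m^{-A'-1}$.

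*Step 2: Most blocks carry a small load.* For a small block $B$, define
$$L(B)=\sum_{B'\ne B\ \text{small}}\min\Big(\frac{w(B,B')}{\hat g(B,B')},\frac\Lambda\nu\Big).$$
Expand $L(B)^r$ as a sum over $B_1,\dots,B_r$ with $w(B,B_j)>0$. The first $j-1$ factors depend only on coordinates free in the face $\langle B\cup B_1\cup\dots\cup B_{j-1}\rangle$, whose dimension is at most $C_r$.

Boundedly many blocks $B_j$ meet this face, and each contributes at most $\Lambda/\nu$. By (3.1), the other blocks contribute at most $C_r\Lambda\log m$ in conditional expectation. Treating the factors from last to first, we obtain
$$\mathbb E[L(B)^r\mid\mathcal F]\le(C_r\Lambda/\nu)^r.$$

Call $B$ *good* if it is small and $L(B)\le\Lambda\nu^{-2}$. By Markov's inequality with large $r$, each $x$ lies in a good block with probability at least $1-2m^{-A-1}$.

*Step 3: The rotation.* Split
$$Y=Y_{\rm in}+Y_{\rm bad}+Y_{\rm near}+Y_{\rm far}.$$
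An entry not in $Y_{\rm in}$ joins two blocks $B\ne B'$ of $\mathcal B$. It belongs to $Y_{\rm bad}$ if one of them is not good. Otherwise the pair is good and nonresonant, and the entry belongs to $Y_{\rm near}$ if $g<1/b$ and to $Y_{\rm far}$ if $g\ge1/b$.

Step 2 gives $\mathbb E\operatorname{tr}Y_{\rm bad}^2\le4m^{-A-1}$. For near pairs $w=b^{-1}w/\hat g$, so the load bound gives $\|Y_{\rm near}\|_*\le\Lambda\nu^{-2}/b$.

Solve $[M+W,S]=-Y_{\rm far}$ separately for each far pair, in the eigenbases of the two blocks. The $(B,B')$ block of $S$ has Hilbert–Schmidt norm at most $w/g$. Hence $S$ is anti-Hermitian, has range at most $R+2d_*$, and satisfies $\|S\|_*\le C\Lambda\nu^{-2}$. With $\operatorname{ad}T=[T,S]$,
$$e^{-S}(M+W+Y)e^S=M+W+Y-Y_{\rm far}+\sum_{j\ge1}\Big(\frac{\operatorname{ad}^jY}{j!}-\frac{\operatorname{ad}^jY_{\rm far}}{(j+1)!}\Big).$$
The $j$th term of the series has $\|\cdot\|_*$-norm at most $2\Lambda(2\|S\|_*)^j$, and $\|S\|_*\le1/b$. The sum of these bounds is at most $C\Lambda\nu^{-2}/b$.

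Let $Y'$ consist of $Y_{\rm near}$ and a sufficiently large fixed number of terms of the series. Let $Z$ consist of $Y_{\rm bad}$ and the tail. All the claimed bounds follow. ∎

### 3.3 Proofs of Theorems 3.1 and 1.2

*Proof of Theorem 3.1.* Expanding in base $b$, we have
$$\varepsilon=\sum_{k\ge0}\theta_k\xi_k,\qquad\theta_k=b^{-k},$$
with independent digits $\xi_k$ and associated matrices $W_k$. Let $\mathcal F_k$ be generated by $\xi_0,\dots,\xi_{k-1}$, and put $H_k=V+\sum_{j<k}\theta_jW_j$. Choose
$$A'=2A+2,\qquad k_*=\Big\lceil\frac{4(A'+1)}a\Big\rceil,\qquad\nu=m^{-a/(20k_*)},\qquad\Lambda_k=m^{-a}\nu^{-5k}.$$
Then $m\theta_{k_*}\le m^{-A'}$, and $\Lambda_k\le m^{-3a/4}\le1/b$ for $k\le k_*$.

For $k\le k_*$ we construct $\mathcal F_k$-measurable matrices with
$$U_k^*H_kU_k=\theta_k(M_k+Y_k)+Z_k \tag{3.2}$$
and the following properties.

- $M_k$ is Hermitian and block diagonal for a sparse partition $\mathcal B_k$.
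- $Y_k$ is Hermitian of bounded range, and $\|Y_k\|_*\le\Lambda_k$.
- $U_k=e^{S_0}\cdots e^{S_{k-1}}$, with $S_j$ supplied by Proposition 3.4, and $\|U_k-1\|_*\le\Lambda_k$.
- $\mathbb E\operatorname{tr}Z_k^*Z_k\le Cm^{-A'}$.

For $k=0$, take singletons and split $V$ into its diagonal and off-diagonal parts.

Passing from $H_k$ to $H_{k+1}$ adds $\theta_k(W_k+U_k^*[W_k,U_k])$ to (3.2). Truncating the exponentials gives an $\mathcal F_k$-measurable matrix $\tilde U$ of bounded range with $\|U_k-\tilde U\|_*\le m^{-A'-2}$. Up to an error that can be absorbed in $Z_k$, we may replace $U_k^*[W_k,U_k]$ by the Hermitian part of $\tilde U^*[W_k,\tilde U]$. Let $Y$ be the sum of this Hermitian part and $Y_k$.

Because $\tilde U$ has bounded range,
$$|[W_k,\tilde U](x,y)|\le C\,|(\tilde U-1)(x,y)|.$$
So $Y$ has a symmetric $\mathcal F_k$-measurable majorant $Q$ of bounded range with $\|Q\|_*\le C\Lambda_k\le\Lambda_k/\nu$.

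Apply Proposition 3.4 with $\Lambda=\Lambda_k/\nu$ and accuracy $A'$, and put
$$M_{k+1}=b\,(M_k+W_k+Y_{\rm in}),\qquad Y_{k+1}=bY',\qquad U_{k+1}=U_ke^S.$$
Both $\|Y_{k+1}\|_*$ and $\|U_{k+1}-1\|_*$ are at most $C\Lambda_k\nu^{-4}\le\Lambda_{k+1}$. This closes the induction.

Finally, set $U=U_{k_*}$ and
$$e(x)=\theta_{k_*}M_{k_*}(x,x)+(H-H_{k_*})(x,x).$$
Since $\|H-H_{k_*}\|\le m^{-A'}$, there is a matrix $Z$ with $\mathbb E\operatorname{tr}Z^*Z\le Cm^{-A'}$ such that $(U^*HU-e(x))\delta_x=Z\delta_x$ whenever $\{x\}\in\mathcal B_{k_*}$. Let $\mathcal G$ consist of those singletons for which $\|Z\delta_x\|\le m^{-A}$. Then $\mathbb E|X\setminus\mathcal G|\le C(\nu+m^{-2})D$. ∎

For later use, we record that the construction gives, for every $x\in X$,
$$e(x)=V(x,x)+\varepsilon\cdot x+\sum_{k<k_*}\eta_k(x),\qquad|\eta_k(x)|\le2m^{-a/2}\theta_{k+1}. \tag{3.3}$$
Here $\eta_k(x)$ is the entry $\theta_kY(x,x)$ from step $k$. It is $\mathcal F_{k+1}$-measurable.

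*Proof of Theorem 1.2.* With overwhelming probability, all $|J_{pq}|\le\log m$. Condition on such couplings. The interaction has range at most $4$, and its absolute row sums are at most $\lambda K\log m\le m^{-a/2}$.

Apply Theorem 3.1 with $a/2$ and $A+1$ in place of $a$ and $A$. For $x\in\mathcal G$ and $|t|\le m^A$,
$$\|e^{-itH}\delta_x-e^{-ite(x)}\delta_x\|\le2\|U-1\|+m^{-1}.$$
Markov's inequality for $|X\setminus\mathcal G|$ completes the proof. ∎

## 4 Eigenvectors and level statistics

Let $n$ be fixed and $\lambda K\le m^{-a}$. We condition on the couplings as above and apply Theorem 3.1 with $a/2$ and $A=3n$. In (3.3) we then have $V(x,x)=o(1)$ and $\eta_k(x)=o(\theta_{k+1})$, uniformly.

### 4.1 Joint densities

The corrections in (3.3) can be much larger than the level spacing. Nevertheless, they do not affect the limiting joint densities.

**Lemma 4.1.** *Fix $r$. If $x_1,\dots,x_r\in X$ are linearly independent, the vector $(e(x_j))_{j\le r}$ has a density bounded by $C$. If they have disjoint supports, its density at $(t_1,\dots,t_r)$ is $\prod_jf_n(t_j)+o(1)$, uniformly.*

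*Proof.* Define
$$e_k(x)=V(x,x)+\sum_{l<k}\big(\theta_l\,\xi_l\cdot x+\eta_l(x)\big),\qquad\Omega_k=\big\{|t_j-e_k(x_j)|\le(n+2)\theta_k\ \text{ for all }j\big\}.$$
Since $|e_{k+1}-e_k|\le(n+1)\theta_k$, we have $\Omega_{k+1}\subset\Omega_k$.

Given $\mathcal F_k$, the event $\Omega_{k+1}$ confines each $\xi_k\cdot x_j$ to an interval of length $C/b$. Choose $r$ coordinates on which the $x_j$ form an invertible matrix, and fix the other coordinates of $\xi_k$. Only boundedly many values of the chosen coordinates remain possible. Thus $\mathbb P(\Omega_{k+1}\mid\mathcal F_k)\le Cb^{-r}$, and
$$\mathbb P(\Omega_k)\le C\theta_k^r\qquad(k\le k_*). \tag{4.1}$$

Now $e(x)=e_{k_*}(x)+\theta_{k_*}\varepsilon'\cdot x$, where $\varepsilon'$ is uniform on $[0,1]^m$ and independent of $\mathcal F_{k_*}$. The conditional density given $\mathcal F_{k_*}$ is therefore at most $C\theta_{k_*}^{-r}1_{\Omega_{k_*}}$. This proves the first claim.

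For disjoint supports, that conditional density is $\Phi_{k_*}$, where
$$\Phi_k=\prod_{j=1}^r\frac1{\theta_k}f_n\Big(\frac{t_j-e_k(x_j)}{\theta_k}\Big).$$
If $\eta_k$ is omitted from $\Phi_{k+1}$, its conditional expectation given $\mathcal F_k$ equals $\Phi_k$, because $\xi_k+\varepsilon'/b$ is again uniform on $[0,1]^m$. As $f_n$ is Lipschitz for $n\ge2$, the omission changes $\Phi_{k+1}$ by at most $o(1)\,\theta_{k+1}^{-r}1_{\Omega_{k+1}}$. By (4.1),
$$\mathbb E\,\Phi_{k_*}=\Phi_0+o(1)=\prod_jf_n(t_j)+o(1).\qquad∎$$

### 4.2 Proof of Theorem 1.3

*Eigenvectors.* Call $x\in\mathcal G$ *isolated* if $|e(x)-e(y)|>2D^{-2}$ for all $y\ne x$. Two distinct configurations are linearly independent. So by Lemma 4.1, a given $x$ violates this spacing condition with probability at most $C/D$. The number $D_0$ of configurations in $X$ that are not isolated thus satisfies $\mathbb E D_0\le m^{-c}D$.

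For isolated $x$, the intervals of radius $D^{-2}$ around $e(x)$ are disjoint. Each contains an eigenvalue within $D^{-3}$ of its center, because $\|(H-e(x))U\delta_x\|\le D^{-3}$. There are $D-D_0$ intervals and $D$ eigenvalues. Hence at most $D_0$ intervals contain more than one eigenvalue, counted with multiplicity.

For each remaining interval, the spectral theorem places $U\delta_x$ within $1/D$ of the corresponding one-dimensional eigenspace. Since $\|U\delta_x-\delta_x\|\le m^{-a/4}$, Markov's inequality for $D_0$ proves part 1.

*Level statistics.* Fix $E$ and consider the points $D(e(x)-E)$, $x\in X$. Their $r$th factorial moment measure is a sum over $r$-tuples of distinct configurations. There are $(1+o(1))D^r$ tuples with disjoint supports. By Lemma 4.1, they contribute the density $f_n(E)^r+o(1)$ on compact sets.

Consider any other tuple, of rank $r'$, and select a basis from it. The whole tuple occupies the same orbitals as the basis. If these were $nr'$ orbitals, the basis would have disjoint supports. Its span would then contain no further element of $X$, and the tuple itself would have disjoint supports.

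So there are only $O(m^{nr'-1})=o(D^{r'})$ such tuples. By Lemma 4.1, each lies in a given compact set with probability $O(D^{-r'})$. All factorial moments therefore converge to those of the Poisson process of intensity $f_n(E)$, and the point process converges to it.

It remains to replace the $e(x)$ by eigenvalues. Above we matched all but $2D_0$ of them, with error at most $D^{-3}$. Hence
$$\int_{\mathbb R}\Big|\sum_j\chi\big(D(E_j-E)\big)-\sum_x\chi\big(D(e(x)-E)\big)\Big|\,dE\le C_\chi\Big(\frac1{D^2}+\frac{D_0}D\Big).$$
Taking expectations and using dominated convergence in $E$ proves part 2.

*Delocalization.* The mean inverse participation ratio is at most $P(1/2\lambda)$, and $K\to\infty$. Part 3 thus follows from Proposition 2.1. ∎
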